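\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{booktabs}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Norm}{\mathrm{N}}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Finding norm-Euclidean fields beyond degree twelve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that there are norm-Euclidean number fields of degrees $14$, $16$,
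$18$ and $20$; the largest degree previously known was $12$. We also prove
that the cyclotomic field $\Q(\zeta_{21})$ is norm-Euclidean. Both results
follow from an analytic form of Lenstra's criterion, in which packing is
replaced by Poisson summation averaged over the unit action. The constant in
the new criterion is better than Lenstra's by a factor exponential in the
degree.
\end{abstract}
\maketitle

\section{Introduction}
\noindent
Throughout, $K$ is a number field with signature $(r_1,r_2)$, degree
$n=r_1+2r_2$, discriminant $d_K$ and ring of integers $\OO$. We write $\Norm$
and $\Tr$ for the norm and trace to $\Q$. The field is \emph{norm-Euclidean}
if every coset $\xi+\OO$ with $\xi\in K$ contains an element $\alpha$ with
$|\Norm\alpha|<1$. An \emph{exceptional sequence} of length $m$ is a list
$\omega_1,\dots,\omega_m\in\OO$ such that $\omega_i-\omega_j$ is a unit
whenever $i\ne j$.

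Lenstra~\cite{Len77} proved that $K$ is norm-Euclidean if it has an
exceptional sequence of length
\begin{equation}\label{eq:lenstra}
   m>\min\left\{\frac{n!}{n^n}\Bigl(\frac4\pi\Bigr)^{r_2},\
   \delta_n\Bigl(\frac4n\Bigr)^{n/2}\right\}\sqrt{|d_K|},
\end{equation}
where $\delta_n$ is any upper bound for the centre density of sphere packings
in $\R^n$. He obtained examples of degree up to $8$. More were found by
Mestre~\cite{Mes}, Leutbecher and Martinet~\cite{LM},
Leutbecher~\cite{Leu}, and Leutbecher and Niklasch~\cite{LN}, and the constant
was improved for totally real fields by Niklasch and Qu\^eme~\cite{NQ}.
Houriet~\cite{Hou} carried the method to degree $12$. To our knowledge, it has
remained open whether any field of larger degree is norm-Euclidean. See
\cite{Lem} for a survey and \cite{PS} for recent work on \eqref{eq:lenstra}.

For cyclotomic fields the question goes back to Gauss and Kummer. Thirty
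fields $\Q(\zeta_f)$ have class number one. Of these, the ones with
\[
   f=1,3,4,5,7,8,9,11,12,13,15,16,20,24
\]
are known to be norm-Euclidean, the later cases being due to
Lenstra~\cite{Len75,Len78}, Ojala~\cite{Oja} and, in 1988,
McKenzie~\cite{McK}. Lenstra showed that $\Q(\zeta_{32})$ is not; see
\cite{Lem}. We settle one of the other fifteen cases, and raise the largest
known degree from $12$ to $20$.

\begin{thm}\label{thm:main}
The following fields are norm-Euclidean:
\begin{enumerate}
\item the ray class fields of $\Q(i)$ modulo a prime of norm $29$ or $37$,
      of degrees $14$ and $18$;
\item the ray class fields of $\Q(\sqrt{-3})$ modulo a prime of norm $43$ or
      $61$, of degrees $14$ and $20$;
\item the quadratic extension of $\Q(\zeta_{15})$ whose conductor is a given
      prime of norm $3121$, of degree $16$;
\item the cyclotomic field $\Q(\zeta_{21})$;
\item the real cyclotomic fields $\Q(\zeta_{19})^+$ and $\Q(\zeta_{23})^+$.
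\end{enumerate}
\end{thm}

We deduce Theorem~\ref{thm:main} from the following replacement for
\eqref{eq:lenstra}, in which $\gamma$ is Euler's constant. Both theorems are
unconditional.

\begin{thm}\label{thm:crit}
If $K$ has an exceptional sequence of length $m$, and $Cm>\sqrt{|d_K|}$, then
$K$ is norm-Euclidean. Here one may always take
\begin{equation}\label{eq:general}
   C=(4\pi e^{\gamma})^{r_1/2}(2\pi e^{\gamma})^{r_2}e^{-5\sqrt n},
\end{equation}
and in the signatures of Table~\ref{tab:C} one may take the value listed
there.
\end{thm}

\begin{table}[ht]
\caption{Admissible constants}\label{tab:C}
\centering
\begin{tabular}{lccccccc}
\toprule
$(r_1,r_2)$ & $(0,6)$ & $(0,7)$ & $(0,8)$ & $(0,9)$ & $(0,10)$ & $(9,0)$ & $(11,0)$\\
\midrule
$C$ & $64900$ & $3.5\cdot10^5$ & $7.2\cdot10^6$ & $7.3\cdot10^7$ &
$8.8\cdot10^8$ & $1.8\cdot10^4$ & $3.3\cdot10^5$\\
\bottomrule
\end{tabular}
\end{table}

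\begin{rem}
With Rogers' bound for $\delta_n$, as in \cite{Len77}, the criterion
\eqref{eq:lenstra} corresponds to $C^{2/n}\to\pi e=8.53\ldots$. In
\eqref{eq:general} the limit is $11.19\ldots$ for totally complex fields and
$22.38\ldots$ for totally real fields.

No improvement in sphere packing bounds would allow \eqref{eq:lenstra} to
prove Theorem~\ref{thm:main}. Known lattices show that $\delta_{12}\ge1/27$
and $\delta_{20}\ge1/8$ \cite{CS}. For $\Q(\zeta_{21})$, therefore,
\eqref{eq:lenstra} requires $m\ge24$. But the terms of an exceptional sequence
are distinct modulo a prime of norm $7$, so $m\le7$. For our field of degree
$20$ it requires $m>336$, although there is a prime of norm $61$.
\end{rem}

If $\xi+\OO$ has no element of absolute norm below $1$, then any two points of
$\bigcup_i(\omega_i\xi+\OO)$ differ by an element of absolute norm at least
$1$. This is Lenstra's observation. He bounds the density of this set by
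packing a convex body, which uses only a bounded part of the region
$|\Norm x|<1$. We use the whole region, by combining the positivity argument
of Cohn and Elkies~\cite{CE} for periodic packings with Hecke's integration of
theta series over the units. Analytic improvements of Minkowski's constant for
a single ideal lattice are due to Zimmert~\cite{Zim} and de la
Maza~\cite{Maz}. Skoruppa~\cite{Sko} differentiated Hecke's integral, as we do,
in order to bound regulators.

Section~\ref{sec:average} proves a criterion that depends on an auxiliary
polynomial, and Section~\ref{sec:poly} explains how to choose the polynomial.
Section~\ref{sec:numerics} contains the short calculation that gives
Table~\ref{tab:C}. We construct the fields and their exceptional sequences in
Section~\ref{sec:sequences}, and prove Theorem~\ref{thm:main} in
Section~\ref{sec:results}.

\section{Averaging over the unit action}\label{sec:average}

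\subsection{The kernel}
Put $r=r_1+r_2$ and $\Gamma_K(s)=\Gamma(s/2)^{r_1}\Gamma(s)^{r_2}$, and define
$c$ by $e^c=2^{r_2}\pi^{n/2}$. By the \emph{transform} of a function $f$ on
$\R$ we mean $\int_\R f(t)e^{st}\,dt$, for $\Re s>0$. The functions
\[
   w_{\R}(t)=2\exp(-e^{2t})\qquad\text{and}\qquad w_{\C}(t)=\exp(-e^t)
\]
have transforms $\Gamma(s/2)$ and $\Gamma(s)$. Let $W$ be the convolution of
$r_1$ copies of $w_\R$ and $r_2$ copies of $w_\C$. Then $W>0$, and
\begin{equation}\label{eq:W}
   W(t)=\frac1{2\pi i}\int_{\Re s=\sigma}\Gamma_K(s)e^{-st}\,ds
   \qquad(\sigma>0).
\end{equation}
In particular, $W$ and each of its derivatives are $O_\sigma(e^{-\sigma t})$
on $\R$ for every $\sigma>0$. For a real polynomial $q$, and with $D=d/dt$,
define
\[
   F_q=q(1+D)W\qquad\text{and}\qquad G_q=q(-D)W.
\]
Their transforms are $q(1-s)\Gamma_K(s)$ and $q(s)\Gamma_K(s)$.

\subsection{A summation formula}
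Fix $\xi\in K$. The units congruent to $1$ modulo a denominator of $\xi$
preserve $\xi+\OO$. This fact underlies the computation of Euclidean minima;
see \cite{BSD} and \cite[Lemma~4.1]{BBT}. We may therefore choose a
torsion-free subgroup $U$ of finite index in $\OO^\times$ such that
\begin{equation}\label{eq:stable}
   u\eta\equiv\eta\pmod{\OO}\qquad(u\in U,\ \eta\in\OO\xi).
\end{equation}
Let $\fd$ be the different of $K$. Write $\mathbf 1_{\OO}$ for the indicator
function of $\OO$, and $\sum'$ for a sum over non-zero elements modulo $U$.

\begin{lem}\label{lem:sum}
There is a constant $\kappa>0$, depending only on $K$ and $U$, such that
\begin{multline}\label{eq:sum}
   \kappa q(1)\mathbf 1_{\OO}(\eta)
   +\sideset{}{'}\sum_{\alpha\in\eta+\OO}F_q(t+\log|\Norm\alpha|)\\
   =\frac{e^{c-t}}{\sqrt{|d_K|}}\Biggl(\kappa q(0)
   +\sideset{}{'}\sum_{\beta\in\fd^{-1}}
      e^{2\pi i\Tr(\beta\eta)}G_q(2c-t+\log|\Norm\beta|)\Biggr)
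\end{multline}
for all $\eta\in\OO\xi$, all $t\in\R$ and all real polynomials $q$.
\end{lem}

\begin{proof}
On $K\otimes_\Q\R=\R^{r_1}\times\C^{r_2}$ consider
\[
   \phi(x)=\exp\Bigl(-\pi\sum_{v\text{ real}}x_v^2
                    -2\pi\sum_{v\text{ complex}}|x_v|^2\Bigr).
\]
This function is its own Fourier transform for the pairing
$e^{2\pi i\Tr(xy)}$ and the self-dual measure. The lattice $\OO$ then has
covolume $\sqrt{|d_K|}$ and dual $\fd^{-1}$. Let $H$ be the group of elements
of $K\otimes_\Q\R$ with positive real coordinates and norm $1$. For $a\in H$
and $z\in\R$, Poisson summation gives
\begin{equation}\label{eq:poisson}
   \sum_{\alpha\in\eta+\OO}\phi(e^{z/n}a\alpha)
   =\frac{e^{-z}}{\sqrt{|d_K|}}\sum_{\beta\in\fd^{-1}}
      e^{2\pi i\Tr(\beta\eta)}\phi(e^{-z/n}a^{-1}\beta).
\end{equation}

Suppose that $\Norm x\ne0$. Put $t_v=\log(\sqrt\pi\,a_v|x_v|)$ at the real
places and $t_v=\log(2\pi a_v^2|x_v|^2)$ at the complex places. As $a$ runs
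over $H$, the vector $(t_v)$ runs over the hyperplane
$\sum t_v=c+\log|\Norm x|$. Moreover, $2^{r_1}\phi(ax)$ is the product of the
corresponding values $w_\R(t_v)$ and $w_\C(t_v)$. Hence, for a suitable Haar
measure on $H$,
\[
   \int_H\phi(ax)\,da=W(c+\log|\Norm x|).
\]

By Dirichlet's unit theorem, $u\mapsto(|u_v|)_v$ embeds $U$ as a cocompact
lattice in $H$. Let $\kappa$ be its covolume. By \eqref{eq:stable}, $U$ acts
freely on the non-zero indices of both sums in \eqref{eq:poisson}, and
$e^{2\pi i\Tr(\beta\eta)}$ is constant on orbits. Integrate
\eqref{eq:poisson} over a fundamental domain for $U$ in $H$, unfold the
non-zero terms, and put $z=t-c$. The result is \eqref{eq:sum} for $q=1$.

Each of the two sums is supported in a fractional ideal. So the absolute norms
that occur are bounded away from zero, and there are $O(X)$ orbits of absolute
norm at most $X$. By \eqref{eq:W} with $\sigma=2$, the sums and their termwise
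derivatives converge absolutely and locally uniformly in $t$. We may thus
apply $q(1+D)$ to both sides. Since
$q(1+D)\bigl(e^{-t}f(t)\bigr)=e^{-t}q(D)f(t)$, this gives \eqref{eq:sum}.
\end{proof}

\subsection{The criterion}

\begin{prop}\label{prop:crit}
Let $q$ be a polynomial of degree at most $r$ with non-negative coefficients
and $q(0)>0$. Suppose that $F_q(t)\le0$ for all $t\ge t_0$, and put
\begin{equation}\label{eq:C}
   C(q,t_0)=2^{r_2}\pi^{n/2}e^{-t_0}\,\frac{q(0)}{q(1)}.
\end{equation}
If $K$ has an exceptional sequence of length $m$, and
$C(q,t_0)\,m>\sqrt{|d_K|}$, then $K$ is norm-Euclidean.
\end{prop}

\begin{proof}
We first note that $G_q\ge0$. Indeed, for $j\le r$ the function $(-D)^jW$ is
obtained by applying $-D$ to $j$ different factors of the convolution. It is
positive because $w_\R$ and $w_\C$ are positive and strictly decreasing.

Suppose that $K$ is not norm-Euclidean, and choose $\xi\in K$ with
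$|\Norm\alpha|\ge1$ for all $\alpha\in\xi+\OO$. Let $\omega_1,\dots,\omega_m$
be the exceptional sequence. Take $t=t_0$ and $\eta=(\omega_j-\omega_k)\xi$ in
\eqref{eq:sum}, and add over all $m^2$ pairs $(j,k)$.

If $j\ne k$, then $\eta+\OO=(\omega_j-\omega_k)(\xi+\OO)$. All elements of
this coset have absolute norm at least $1$, and in particular $\eta\notin\OO$.
If $j=k$, the coset is $\OO$, whose non-zero elements also have absolute norm
at least $1$. Thus no value of $F_q$ on the left is positive, and the total on
the left is at most $m\kappa q(1)$.

On the right, the term indexed by $\beta\ne0$ acquires the coefficient
\[
   \sum_{j,k}e^{2\pi i\Tr(\beta(\omega_j-\omega_k)\xi)}
   =\Bigl|\sum_j e^{2\pi i\Tr(\beta\omega_j\xi)}\Bigr|^2\ge0.
\]
Since $G_q\ge0$, we obtain
\[
   m\kappa q(1)\ge\frac{e^{c-t_0}}{\sqrt{|d_K|}}\,m^2\kappa q(0).
\]
The constant $\kappa$, which is the only quantity here that depends on $\xi$,
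cancels. We are left with $C(q,t_0)\,m\le\sqrt{|d_K|}$, a contradiction.
\end{proof}

\section{Choosing the polynomial}\label{sec:poly}

Proposition~\ref{prop:crit} requires the sign of $F_q$ on a half-line. We
control it by prescribing as many zeros as $F_q$ can have.

\begin{lem}\label{lem:zeros}
If $q\ne0$, then $F_q$ has at most $\deg q$ real zeros, counted with
multiplicity. If $q(1)>0$, then $F_q(t)>0$ for all sufficiently negative $t$.
\end{lem}

\begin{proof}
Apply $q(1+D)$ to one factor of the convolution defining $W$. Each factor is a
multiple of $\exp(-e^{bt})$ with $b\in\{1,2\}$, so the result is
$P(e^{bt})\exp(-e^{bt})$ for a polynomial $P$ of degree $\deg q$. This has at
most $\deg q$ zeros. Now convolve with the other factors one at a time. Under
the substitutions $y=e^{bt}$ and $\lambda=e^{-bx}$,
\[
   \int_\R f(x)\exp(-e^{b(t-x)})\,dx
   =\int_0^\infty f(-b^{-1}\log\lambda)\,e^{-y\lambda}\,\frac{d\lambda}{b\lambda}.
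\]
At each stage this converges absolutely for all $y>0$. By Laguerre's form of
the rule of signs \cite[Part~V, Ch.~1]{PSz}, the number of real zeros of a
non-zero Laplace integral inside its range of convergence, counted with
multiplicity, is at most the number of sign changes of the integrand. So no
convolution increases the number of zeros.

For the second statement, move the inversion integral for $F_q$ to
$\Re s=-\frac12$. The new integral is $O(e^{t/2})$. The pole at $s=0$
contributes a polynomial in $t$ with leading term
$2^{r_1}q(1)(-t)^{r-1}/(r-1)!$.
\end{proof}

\subsection{Linear and cubic polynomials}
Define
\[
   \mu_j(t)=\frac{(1+D)^jW(t)}{W(t)}\qquad(j\ge0).
\]
If $q(u)=\sum q_ju^j$, then $F_q/W=\sum q_j\mu_j$ and
$(F_q+F_q')/W=\sum q_j\mu_{j+1}$.

\begin{cor}\label{cor:choice}
The hypotheses of Proposition~\ref{prop:crit} on $q$ and $t_0$ hold in each of
the following cases.
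\begin{enumerate}
\item $q(u)=q_0+u$, where $q_0=-\mu_1(t_0)>0$.
\item $r\ge3$, and $q(u)=q_0+q_1u+q_2u^2+u^3$ has positive coefficients
satisfying
\begin{equation}\label{eq:system}
\begin{aligned}
   q_0+a_1q_1+a_2q_2+a_3&=0,\\
   q_0+b_1q_1+b_2q_2+b_3&=0,\\
   b_1q_0+b_2q_1+b_3q_2+b_4&=0,
\end{aligned}
\end{equation}
where $a_j=\mu_j(t_0)$ and $b_j=\mu_j(t_1)$ for some $t_1>t_0$.
\end{enumerate}
\end{cor}

\begin{proof}
In both cases $F_q(t_0)=0$, and in the second $F_q(t_1)=F_q'(t_1)=0$. By
Lemma~\ref{lem:zeros}, the zero at $t_0$ is simple, the zero at $t_1$ is
exactly double, and there are no others. Hence $F_q$ changes sign only at
$t_0$, and it is positive to the left of $t_0$.
\end{proof}

\subsection{A constant for every signature}\label{sec:general}
We now prove that \eqref{eq:general} is admissible. Let $a=n^{-1/2}$ and
$q(u)=a+u$, and put $V(t)=e^{(1+a)t}W(t)$. Then $V'(t)=e^{(1+a)t}F_q(t)$. As
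$V$ is positive and tends to zero at $\pm\infty$, the function $F_q$ has a zero
$t_0$. By Lemma~\ref{lem:zeros}, $V$ increases before $t_0$ and decreases
after it. So Proposition~\ref{prop:crit} applies, and it remains to bound
$t_0$.

The probability density proportional to $e^{at}V(t)$ has mean
$(\Gamma_K'/\Gamma_K)(1+2a)$. Conditioning on $t\le t_0$ lowers the mean.
Removing the increasing factor $V$ lowers it again, and leaves an exponential
density with mean $t_0-1/a$. Hence
\[
   t_0\le\frac1a+\frac{\Gamma_K'}{\Gamma_K}(1+2a).
\]
We have $(\Gamma_K'/\Gamma_K)(1)=-r_1\log2-n\gamma/2$. For $s\ge1$, the
derivative of $\Gamma_K'/\Gamma_K$ is at most
$r_1\pi^2/8+r_2\pi^2/6\le n\pi^2/8$. Therefore
\[
   t_0\le-r_1\log2-\frac{n\gamma}2+\Bigl(1+\frac{\pi^2}4\Bigr)\sqrt n.
\]
Finally $q(0)/q(1)=1/(1+\sqrt n)\ge e^{-\sqrt n}$. Since $2+\pi^2/4<5$, the
constant \eqref{eq:C} is at least \eqref{eq:general}.

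\section{Verification of the constants}\label{sec:numerics}

By Corollary~\ref{cor:choice}, each entry of Table~\ref{tab:C} requires the
values of $\mu_j$ at no more than two points. In this section $r\ge6$ and
$0\le j\le4$.

\subsection{Reduction to finite sums}
Put $g(s)=\Gamma_K(s)/\Gamma_K(1)$. By \eqref{eq:W} with $\sigma=1$, we have
$\mu_j=J_j/J_0$, where
\[
   J_j(t)=5\int_\R g(1+i\tau)(-i\tau)^je^{-i\tau t}\,d\tau.
\]
We approximate $J_j(t)$ by
\begin{equation}\label{eq:S}
   S_j(t)=\sum_{|l|\le20}g(1+il/5)\,(-il/5)^je^{-ilt/5}.
\end{equation}
The formulae $|\Gamma(1+i\tau)|^2=\pi\tau/\sinh\pi\tau$ and
$|\Gamma(\frac{1+i\tau}2)|^2=\pi/\cosh(\pi\tau/2)$ show that the terms with
$|l|>20$ would contribute less than $10^{-8}$. By Poisson summation, the sum
over all $l\in\Z$ is $\sum_{\nu\in\Z}J_j(t+10\pi\nu)$.

To bound the terms with $\nu\ne0$, note that the product formula for $\Gamma$
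gives
\[
   |g(\sigma+i\tau)|\le g(\sigma)(1+\tau^2/\sigma^2)^{-r/2}\qquad(\sigma>0).
\]
For $s=\frac14+i\tau$ we have $|1-s|^j\le(1+16\tau^2)^2$. For $s=2+i\tau$ we
have $|1-s|^j\le16(1+\tau^2/4)^2$, and $g(2)\le1$. Moving the integral to
these two lines gives
\[
   |J_j(t)|\le5g(\tfrac14)e^{3t/4}\int_\R(1+16\tau^2)^{2-r/2}\,d\tau
   \qquad\text{and}\qquad
   |J_j(t)|\le160\pi e^{-t}.
\]
We use the first bound for $\nu<0$ and the second for $\nu>0$.

Table~\ref{tab:mu} lists the sums that we need. They were evaluated without
software from the standard values of $\log\Gamma(1+i\tau)$
\cite[Table~6.7]{AS}, with the duplication formula for the real places. The
bounds above give $|S_j-J_j|<2\cdot10^{-6}$ in the unstarred rows. In the
three starred rows they give $8\cdot10^{-6}$, $1.6\cdot10^{-5}$ and
$3.5\cdot10^{-5}$ respectively. Hence each listed quotient differs from
$\mu_j(t)$ by less than $10^{-5}$ in an unstarred row, and by less than
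$5\cdot10^{-5}$ in a starred row.

\begin{table}[ht]
\caption{Values of the sums \eqref{eq:S}}\label{tab:mu}
\centering
\begin{tabular}{llrrrrr}
\toprule
$(r_1,r_2)$ & $t$ & $S_0$ & $S_1/S_0$ & $S_2/S_0$ & $S_3/S_0$ & $S_4/S_0$\\
\midrule
$(0,6)$    & $t_0=-4$   & $3.7997$ & $0.125450$  & $-0.076251$ & $-0.046472$ & \\
$(0,6)$    & $t_1=1.5$  & $1.1511$ & $-0.673456$ & $0.235676$  & $0.099509$  & $-0.155858$\\
$(0,7)$    & $t_0=-2.5$ & $3.6684$ & $-0.082780$ & & & \\
$(0,8)$    & $t_0=-5.5$ & $3.2100$ & $0.118600$  & $-0.053939$ & $-0.030124$ & \\
$(0,8)^*$  & $t_1=1$    & $1.0692$ & $-0.539293$ & $0.145884$  & $0.060253$  & $-0.069960$\\
$(0,9)$    & $t_0=-6$   & $3.0753$ & $0.101061$  & $-0.051462$ & $-0.023793$ & \\
$(0,9)^*$  & $t_1=0.5$  & $1.1464$ & $-0.467941$ & $0.098384$  & $0.054011$  & $-0.044319$\\
$(0,10)$   & $t_0=-7$   & $2.8092$ & $0.114434$  & $-0.040852$ & $-0.021815$ & \\
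$(0,10)^*$ & $t_1=0$    & $1.1988$ & $-0.414436$ & $0.068809$  & $0.047031$  & $-0.029547$\\
$(9,0)$    & $t_0=-7$   & $3.6934$ & $-0.107889$ & & & \\
$(11,0)$   & $t_0=-9$   & $3.3669$ & $-0.081651$ & & & \\
\bottomrule
\end{tabular}
\end{table}

\subsection{Solving for the polynomial}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
The constant \eqref{eq:general} was treated in Section~\ref{sec:general}.
For the signatures $(0,7)$, $(9,0)$ and $(11,0)$ we use
Corollary~\ref{cor:choice}(1), and read off $q_0$ from Table~\ref{tab:mu}.

For the other four signatures, let $q$ be the exact solution of
\eqref{eq:system}. Eliminating $q_0$ leaves
\begin{align*}
   (a_1-b_1)q_1+(a_2-b_2)q_2&=b_3-a_3,\\
   (b_2-b_1^2)q_1+(b_3-b_1b_2)q_2&=b_1b_3-b_4.
\end{align*}
In signature $(0,6)$ these equations are
\begin{align*}
   0.798906\,q_1-0.311927\,q_2&=0.145981,\\
  -0.217867\,q_1+0.258226\,q_2&=0.088843,
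\end{align*}
with an error below $2.4\cdot10^{-5}$ in each number. The determinant is
approximately $0.138$. Cramer's rule gives $|q_1-0.4728|<0.0005$ and
$|q_2-0.7430|<0.0005$. The first equation of \eqref{eq:system} then gives
$|q_0-0.04381|<0.0001$ when these intervals are centred at the computed
solution $(0.47282,0.74297)$ with the sharper radii $0.0003$ and $0.0005$.

In signatures $(0,8)$, $(0,9)$ and $(0,10)$ the determinants are approximately
$0.062$, $0.039$ and $0.029$, and $(q_0,q_1,q_2)$ is respectively
\[
   (0.02466,\,0.3210,\,0.6046),\qquad
   (0.02290,\,0.2738,\,0.5203),\qquad
   (0.01433,\,0.2199,\,0.4328).
\]
Carrying the errors through in the same way shows that the three coordinates
are correct to within $0.0003$, $0.002$ and $0.003$.

All the coefficients are therefore positive, and they satisfy the bounds in
Table~\ref{tab:q}. The ratio $q(0)/q(1)$ increases with $q_0$ and decreases
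with $q_1$ and $q_2$. Substituting these bounds into \eqref{eq:C} gives the
last column, and Proposition~\ref{prop:crit} completes the proof.
\end{proof}

\begin{table}[ht]
\caption{Bounds for the coefficients}\label{tab:q}
\centering
\begin{tabular}{lrrlllr}
\toprule
$(r_1,r_2)$ & $\deg q$ & $t_0$ & $q_0>$ & $q_1<$ & $q_2<$ & $C(q,t_0)>$\\
\midrule
$(0,6)$  & $3$ & $-4$   & $0.0437$ & $0.474$ & $0.744$ & $64900$\\
$(0,7)$  & $1$ & $-2.5$ & $0.0827$ & ---     & ---     & $3.5\cdot10^5$\\
$(0,8)$  & $3$ & $-5.5$ & $0.024$  & $0.33$  & $0.61$  & $7.2\cdot10^6$\\
$(0,9)$  & $3$ & $-6$   & $0.022$  & $0.28$  & $0.53$  & $7.3\cdot10^7$\\
$(0,10)$ & $3$ & $-7$   & $0.014$  & $0.222$ & $0.436$ & $8.8\cdot10^8$\\
$(9,0)$  & $1$ & $-7$   & $0.1078$ & ---     & ---     & $1.8\cdot10^4$\\
$(11,0)$ & $1$ & $-9$   & $0.0816$ & ---     & ---     & $3.3\cdot10^5$\\
\bottomrule
\end{tabular}
\end{table}

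\subsection{Independent checks}
Signature $(0,6)$ has the smallest margin in Section~\ref{sec:results}, so we
checked its two rows in other ways. At $t=-4$, summing the residues in
\eqref{eq:W} gives
\[
   (W,\,-W',\,W'',\,-W''')\approx(6.60353,\ 5.77512,\ 4.44317,\ 2.91458),
\]
in agreement with the first row of Table~\ref{tab:mu}. Next, the identity
$s^6\Gamma(s)^6=\Gamma(s+1)^6$ implies that
$\sum_{j=0}^6(-1)^j\binom6j\mu_j(t)=e^t$. At $t=1.5$ we find
$S_5/S_0\approx-0.016484$ and $S_6/S_0\approx0.134966$. With the second row of
the table, these give $4.48170$ for the left-hand side, while
$e^{1.5}\approx4.48169$.

\section{Exceptional sequences}\label{sec:sequences}

Suppose that $x_1,\dots,x_m$ are distinct algebraic numbers, and that at each
finite place all the differences $x_i-x_j$ with $i\ne j$ have the same
valuation. Then the numbers
\begin{equation}\label{eq:normalise}
   \omega_i=\frac{x_i-x_1}{x_2-x_1}
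\end{equation}
have unit differences, and $\omega_1=0$. They form an exceptional sequence in
any number field that contains them.

\subsection{Cyclotomic fields}
The following lengths are known; see \cite{Len77,LN}.

\begin{lem}\label{lem:cyc}
Let $p$ be an odd prime. Then $\Q(\zeta_p)$ has an exceptional sequence of
length $p$, and $\Q(\zeta_p)^+$ has one of length $p-1$.
\end{lem}

\begin{proof}
Write $\zeta=\zeta_p$. For $i\not\equiv j\pmod p$, the number
$\zeta^i-\zeta^j$ is a unit times $1-\zeta$. So we may take $x_i=\zeta^i$ for
$1\le i\le p$. For the real subfield take $x_i=(\zeta^i-1)/(\zeta^i+1)$ for
$1\le i\le p-1$. Each $\zeta^i+1$ is a unit, so
\[
   x_i-x_j=\frac{2(\zeta^i-\zeta^j)}{(\zeta^i+1)(\zeta^j+1)}
\]
is a unit times $2(1-\zeta)$ for $i\ne j$. The $x_i$ are purely imaginary, so
the $\omega_i$ are real.
\end{proof}

\subsection{Ray class fields}
The use of torsion points on elliptic curves to produce exceptional sequences
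is due to Mestre~\cite{Mes}. We prove the version that we need.

\begin{prop}\label{prop:ray}
Let $k$ be $\Q(i)$ or $\Q(\sqrt{-3})$, and let $w=|\OO_k^\times|$. Let
$\fp\nmid6$ be a prime of $k$, and put $e=(\Norm\fp-1)/w$. The ray class field
$k(\fp)$ has degree $2e$ over $\Q$ and absolute discriminant
$|d_k|^e(\Norm\fp)^{e-1}$. It has an exceptional sequence of length
$(\Norm\fp-1)/2$.
\end{prop}

\begin{proof}
As $k$ has class number one, the Galois group of $k(\fp)/k$ is
$(\OO_k/\fp)^\times/\OO_k^\times$, of order $e$. Each of its non-trivial
characters has conductor $\fp$. The conductor--discriminant formula gives the
first statement.

Let $E$ be the curve $y^2=x^3+x$ or $y^2=x^3+1$ respectively. It has complex
multiplication by $\OO_k$, normalised so that $[a]$ multiplies an invariant
differential by $a$. The $\OO_k$-module $E[\fp]$ is isomorphic to $\OO_k/\fp$.
Let $P_1,\dots,P_m$ represent its non-zero points up to sign, so that
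$m=(\Norm\fp-1)/2$, and put $x_i=x(P_i)$.

We first show that the numbers \eqref{eq:normalise} lie in $k(\fp)$. This field
is generated over $k$ by the values on $E[\fp]\setminus\{0\}$ of the Weber
function $x^{w/2}$ \cite[Ch.~II, Thm.~5.6]{Sil}. An automorphism of
$\overline\Q$ over $k(\fp)$ therefore sends $P_1$ to $[\eps]P_1$ for some
$\eps\in\OO_k^\times$. Since it commutes with $\OO_k$, it acts as $[\eps]$ on
all of $E[\fp]$. It thus multiplies every $x_i$ by $\eps^{-2}$, and fixes every
$\omega_i$.

It remains to compare valuations. Since $j(E)$ is integral, there is a number
field containing $k(E[\fp])$ over which $E$ has good reduction everywhere. Let
$v$ be a finite place of this field, and pass to a Weierstrass equation with
good reduction at $v$. This changes $x$ by an affine map, and so does not
change the $\omega_i$. The kernel of reduction on $E[\fp]$ is an
$\OO_k$-submodule, so it is either zero or all of $E[\fp]$.

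If it is zero, then the $P_i$ reduce to non-zero points that are distinct up
to sign. Hence the $x_i$ are integral at $v$ and distinct modulo $v$, and
$v(x_i-x_j)=0$ for $i\ne j$.

Otherwise $E[\fp]$ lies in the formal group. In terms of the usual parameter
$z$, we have power series with $v$-integral coefficients
\[
   x=z^{-2}(1+O(z))\qquad\text{and}\qquad[a](z)=az+O(z^2).
\]
If $\varpi$ generates $\fp$, then $[\varpi]P_1=0$ forces $v(\varpi)>0$. Thus
$\OO_k/\fp$ embeds in the residue field at $v$. Writing $P_i=[a_i]P_1$, we find
that $x_i/x_1\equiv a_i^{-2}$ modulo $v$. These residues are distinct, because
the $a_i$ are non-zero and distinct up to sign modulo $\fp$. So
$v(x_i-x_j)=v(x_1)$ for all $i\ne j$.
\end{proof}

\subsection{A field of degree sixteen}

\begin{lem}\label{lem:sixteen}
Let $\fp$ be a prime of $\Q(\zeta_{15})$ above $3121$. There is a unique
quadratic extension of $\Q(\zeta_{15})$ of conductor $\fp$. It has
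discriminant $3^8\,5^{12}\cdot3121$ and an exceptional sequence of length $12$.
\end{lem}

\begin{proof}
Write $\zeta=\zeta_{15}$. The prime $3121$ splits completely in $\Q(\zeta)$,
and $1214$ has order $15$ modulo $3121$. By Galois conjugacy we may assume that
$\zeta\equiv1214\pmod\fp$.

The field $\Q(\zeta)$ has class number one. For a conductor with two prime
factors, the index of the cyclotomic units is the class number of the real
subfield \cite{Sin}, which here is $1$. Hence the unit group is generated by
\[
   -1,\quad\zeta,\quad1-\zeta,\quad1-\zeta^2,\quad1-\zeta^4,\quad
   1-\zeta^7,\quad1+\zeta^3.
\]
The first two are squares modulo $\fp$, since $3121\equiv1\pmod4$ and $\zeta$
has odd order. The others are congruent to $-1213$, $-683$, $295$, $-317$ and
$191$, all of which are squares by quadratic reciprocity. The ray class group
modulo $\fp$ is therefore cyclic of even order. It gives a unique quadratic
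extension, whose conductor and relative discriminant are $\fp$. As $\Q(\zeta)$
has discriminant $3^45^6$, the discriminant is as stated.

Finally, let $k=\Q(\sqrt{-3})$, in which $5$ is inert. The field
$\Q(\zeta)=k(\zeta_5)$ is contained in the ray class field $k(5)$, and both
have degree $8$. So they are equal, and Proposition~\ref{prop:ray} gives an
exceptional sequence of length $(25-1)/2=12$.
\end{proof}

\section{Results}\label{sec:results}

Table~\ref{tab:fields} collects the data for the fields of
Theorem~\ref{thm:main}. We write $\fp_N$ for a prime of norm $N$.

\begin{table}[ht]
\caption{The norm-Euclidean fields}\label{tab:fields}
\centering
\begin{tabular}{lllrrr}
\toprule
$K$ & $(r_1,r_2)$ & $|d_K|$ & $m$ & $\sqrt{|d_K|}\le$ & $Cm$\\
\midrule
$\Q(i)(\fp_{29})$         & $(0,7)$  & $2^{14}29^6$ & $14$ & $3.13\cdot10^6$    & $4.90\cdot10^6$\\
$\Q(\sqrt{-3})(\fp_{43})$ & $(0,7)$  & $3^743^6$    & $21$ & $3.72\cdot10^6$    & $7.35\cdot10^6$\\
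Lemma~\ref{lem:sixteen}   & $(0,8)$  & $3^85^{12}\cdot3121$ & $12$ & $7.08\cdot10^7$ & $8.64\cdot10^7$\\
$\Q(i)(\fp_{37})$         & $(0,9)$  & $2^{18}37^8$ & $18$ & $9.60\cdot10^8$    & $1.314\cdot10^9$\\
$\Q(\sqrt{-3})(\fp_{61})$ & $(0,10)$ & $3^{10}61^9$ & $30$ & $2.63\cdot10^{10}$ & $2.64\cdot10^{10}$\\
\midrule
$\Q(\zeta_{21})$          & $(0,6)$  & $3^67^{10}$  & $7$  & $453789$  & $454300$\\
$\Q(\zeta_{19})^+$        & $(9,0)$  & $19^8$       & $18$ & $130321$  & $324000$\\
$\Q(\zeta_{23})^+$        & $(11,0)$ & $23^{10}$    & $22$ & $6436343$ & $7260000$\\
\bottomrule
\end{tabular}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In the first five rows of Table~\ref{tab:fields}, the discriminants and the
exceptional sequences are supplied by Proposition~\ref{prop:ray} and
Lemma~\ref{lem:sixteen}. In the last three rows the discriminants are
classical, and the sequences come from Lemma~\ref{lem:cyc}; for
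$\Q(\zeta_{21})$ we use the subfield $\Q(\zeta_7)$. With $C$ as in
Table~\ref{tab:C}, every row satisfies $Cm>\sqrt{|d_K|}$. Each field is
therefore norm-Euclidean by Theorem~\ref{thm:crit}.
\end{proof}

We do not decide the fourteen remaining cyclotomic fields of class number one.
The two of least degree are $\Q(\zeta_{28})$ and $\Q(\zeta_{36})$. With our
constant they would need exceptional sequences of lengths $17$ and $20$, which
are ruled out by primes of norms $8$ and $9$.

\begin{thebibliography}{99}

\bibitem{AS} M.~Abramowitz and I.~A. Stegun, \emph{Handbook of mathematical
functions}, National Bureau of Standards, 1964.

\bibitem{BBT} G.~K. Bagger, A.~R. Booker and T.~Trudgian, \emph{Determining
norm-Euclidean complex cubic fields}, arXiv:2610.38073.

\bibitem{BSD} E.~S. Barnes and H.~P.~F. Swinnerton-Dyer, \emph{The
inhomogeneous minima of binary quadratic forms I, II}, Acta Math. \textbf{87}
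(1952), 259--323; \textbf{88} (1952), 279--316.

\bibitem{CE} H.~Cohn and N.~Elkies, \emph{New upper bounds on sphere
packings I}, Ann. of Math. (2) \textbf{157} (2003), 689--714.

\bibitem{CS} J.~H. Conway and N.~J.~A. Sloane, \emph{Sphere packings, lattices
and groups}, 3rd ed., Springer, 1999.

\bibitem{Hou} J.~Houriet, \emph{Exceptional units and Euclidean number
fields}, Arch. Math. \textbf{88} (2007), 425--433.

\bibitem{Lem} F.~Lemmermeyer, \emph{The Euclidean algorithm in algebraic
number fields}, Exposition. Math. \textbf{13} (1995), 385--416; updated 2004.

\bibitem{Len75} H.~W. Lenstra, Jr., \emph{Euclid's algorithm in cyclotomic
fields}, J. London Math. Soc. (2) \textbf{10} (1975), 457--465.

\bibitem{Len77} H.~W. Lenstra, Jr., \emph{Euclidean number fields of large
degree}, Invent. Math. \textbf{38} (1977), 237--254.

\bibitem{Len78} H.~W. Lenstra, Jr., \emph{Quelques exemples d'anneaux
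euclidiens}, C. R. Acad. Sci. Paris S\'er. A \textbf{286} (1978), 683--685.

\bibitem{Leu} A.~Leutbecher, \emph{Euclidean fields having a large Lenstra
constant}, Ann. Inst. Fourier \textbf{35} (1985), no.~2, 83--106.

\bibitem{LM} A.~Leutbecher and J.~Martinet, \emph{Lenstra's constant and
Euclidean number fields}, Ast\'erisque \textbf{94} (1982), 87--131.

\bibitem{LN} A.~Leutbecher and G.~Niklasch, \emph{On cliques of exceptional
units and Lenstra's construction of Euclidean fields}, Lecture Notes in Math.
\textbf{1380}, Springer, 1989, 150--178.

\bibitem{Maz} A.-C. de la Maza, \emph{Bounds for the smallest norm in an ideal
class}, Math. Comp. \textbf{71} (2002), 1745--1758.

\bibitem{McK} R.~G. McKenzie, \emph{The ring of cyclotomic integers of modulus
thirteen is norm-Euclidean}, Ph.D. thesis, Michigan State University, 1988.

\bibitem{Mes} J.-F. Mestre, \emph{Corps euclidiens, unit\'es exceptionnelles
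et courbes elliptiques}, J. Number Theory \textbf{13} (1981), 123--137.

\bibitem{NQ} G.~Niklasch and R.~Qu\^eme, \emph{An improvement of Lenstra's
criterion for Euclidean number fields: the totally real case}, Acta Arith.
\textbf{58} (1991), 157--168.

\bibitem{Oja} T.~Ojala, \emph{Euclid's algorithm in the cyclotomic field
$\Q(\zeta_{16})$}, Math. Comp. \textbf{31} (1977), 268--273.

\bibitem{PS} J.~Pertile and V.~V. Starichkova, \emph{On Lenstra's criterion
for norm-Euclideanity of number fields and properties of Dedekind
zeta-functions}, arXiv:2412.05568.

\bibitem{PSz} G.~P\'olya and G.~Szeg\H{o}, \emph{Problems and theorems in
analysis II}, Springer, 1976.

\bibitem{Sil} J.~H. Silverman, \emph{Advanced topics in the arithmetic of
elliptic curves}, Springer, 1994.

\bibitem{Sin} W.~Sinnott, \emph{On the Stickelberger ideal and the circular
units of a cyclotomic field}, Ann. of Math. (2) \textbf{108} (1978), 107--134.

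\bibitem{Sko} N.-P. Skoruppa, \emph{Quick lower bounds for regulators of
number fields}, Enseign. Math. (2) \textbf{39} (1993), 137--141.

\bibitem{Zim} R.~Zimmert, \emph{Ideale kleiner Norm in Idealklassen und eine
Regulatorabsch\"atzung}, Invent. Math. \textbf{62} (1981), 367--380.

\end{thebibliography}
\end{document}
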